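\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\Y}{\mathcal{Y}}
\newcommand{\act}{\mathcal{A}^*}
\newcommand{\half}{\tfrac12}
\newcommand{\lo}{\underline{y}}
\newcommand{\up}{\overline{y}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\range}{range}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\title{ADMM for Convex Quadratic Programs: Tight Iteration Complexity without Constraint Qualifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to absolute constants, the worst-case iteration count of the Alternating Direction Method of Multipliers (ADMM) on quadratic programs (QPs) with equality and bound constraints and a positive definite reduced Hessian. For every step size $\beta$, reducing the residual by a factor $\epsilon\le1/2$ takes
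\[
\Theta\Big(\frac{\Delta_0}{s\gamma}+\Big(\frac{\beta}{\mu}+\frac{L}{\beta s^2}\Big)\ln\frac1\epsilon\Big)
\]
iterations. Here (a) $\mu,L$ are the extreme eigenvalues of the reduced Hessian, (b) $s$ is the sine of an angle between the equality constraints and the active bounds, (c) $\gamma$ is the smallest slack of an inactive bound and (d) $\Delta_0$ is the initial distance to the solutions. The upper bound needs neither strict complementarity nor linear independence of the active constraints. Earlier guarantees for unmodified ADMM are quadratic in $\Delta_0/\gamma$ or in an error bound constant. The step size $\sqrt{\mu L/2}/s$ gives the rate $1-\Theta(s\sqrt{\mu/L})$, and we show that no method built from the same two subproblems has a better order. For nondegenerate QPs we find the exact worst-case local rate. For infeasible QPs we obtain an explicit linear rate of convergence to a certificate of infeasibility.
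\end{abstract}

\section{Introduction}

This paper concerns the convex quadratic program (QP)
\begin{equation}\label{qp}
\min_y\; f(y):=q^Ty+\half y^TQy\quad\text{s.t.}\quad Ay=b,\;\; y\in\Y,
\end{equation}
where $Q\succeq0$, $A\in\mathbb R^{m\times n}$ and $\Y=[\lo,\up]$ is a box. Bounds may be infinite, and $\lo_i=\up_i$ is allowed. We suppose that $Q$ is positive definite on the null space of $A$. ADMM solves \eqref{qp} by alternating an equality constrained QP with a projection on $\Y$, and we ask how many iterations it needs.

We first review what is known. Linear convergence of ADMM on QPs was proved locally by Boley~\cite{Bol} and Han and Yuan~\cite{HanYua}, and globally by Yang and Han~\cite{YanHan}. Liang, Fadili and Peyr\'e~\cite{LFP} describe the local rate under nondegeneracy. Explicit rates and step sizes appear in \cite{Gha,GisBoy}, under rank or smoothness conditions that \eqref{qp} need not satisfy. Raghunathan and Di Cairano~\cite{RD}, whose paper is our starting point, assume the linear independence constraint qualification (LICQ). They give a global Q-linear rate in terms of the reduced Hessian, a Friedrichs angle and the slack of the inactive bounds.

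Later work rests on error bounds. If the distance to the fixed points is at most $K$ times the residual, then it contracts by $\sqrt{1-K^{-2}}$ per iteration \cite{BanGou,PVZ,vT}, so $O(K^2\ln(1/\epsilon))$ iterations suffice. D\'iaz et al.~\cite{Diaz} give a two-stage bound for degenerate problems in which both stages have this quadratic dependence. Linear dependence on $K$ has been obtained by modifying the algorithm with Halpern anchoring and restarts \cite{LuYan,LPY,Bai}.

\subsection{Focus of this Work}

We analyze ADMM with a fixed step size and no modification, and we establish the following.
\begin{itemize}
\item A merit function converges Q-linearly from every starting point, at an explicit rate and without LICQ. In the resulting iteration count the initial distance enters linearly and does not multiply $\ln(1/\epsilon)$. This is our main result, Theorem~\ref{thm:main}.
\item The count is tight in all its parameters simultaneously (Theorem~\ref{thm:lower}). With the right step size, anchoring, restarts and extrapolation cannot improve the order of the worst-case linear rate (Theorem~\ref{thm:oracle}).
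\item The step size $\sqrt{\mu L}$ prescribed in \cite{RD} can lose a factor of order $1/s$. For nondegenerate QPs we compute the worst-case local rate exactly (Theorem~\ref{thm:exact}).
\item On infeasible QPs the residual converges linearly to a certificate, with no nondegeneracy assumption (Theorem~\ref{thm:infeas}).
\end{itemize}
The gain comes from the measure of progress. In one iteration the squared distance to a solution drops by at least the squared residual, and it can be $K^2$ times that quantity. Our merit function drops by a comparable amount, but it is only $O(K+\beta/\mu)$ times the squared residual.

\S\ref{sec:back} and \S\ref{sec:admm} collect facts about the QP and the iteration. \S\ref{sec:one} studies a single step and \S\ref{sec:qlin} proves the main theorem. Infeasible QPs are treated in \S\ref{sec:infeas}, lower bounds are in \S\ref{sec:tight}, and \S\ref{sec:concl} concludes.

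\subsection{Notation}

We follow \cite{RD} where possible.
\begin{itemize}
\item $\|\cdot\|$ is the Euclidean norm, $\|x\|_X^2=x^TXx$, and $e_i$ is the $i$-th unit vector. The matrix $E_J$ has columns $e_i$, $i\in J$.
\item $\lambda\perp w\in\Y$ means that $w\in\Y$ and $\lambda^T(w'-w)\ge0$ for all $w'\in\Y$. Equivalently, $w=\mathbb P_\Y(w-\lambda)$, where $\mathbb P_\Y$ is the projection on $\Y$.
\item The columns of $R$ and $Z$ are orthonormal bases of $\range(A^T)$ and of the null space of $A$.
\item $\mu$ and $L$ are the smallest and largest eigenvalues of $Z^TQZ$, and $\kappa=L/\mu$.
\item For a step size $\beta>0$ we put $\phi=f/\beta$, $H=Z^TQZ/\beta$ and $M=Z(H+I)^{-1}Z^T$. All multipliers are scaled by $1/\beta$.
\end{itemize}

\section{Background}\label{sec:back}

\subsection{Main Assumptions}

\begin{assumption}\label{ass:main}
$\Y$ is nonempty, $A$ has full row rank $m<n$, and $\mu>0$.
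\end{assumption}
\begin{assumption}\label{ass:feas}
The QP \eqref{qp} is feasible.
\end{assumption}
Assumption~\ref{ass:main} holds throughout. Assumption~\ref{ass:feas} is dropped in Lemma~\ref{lem:nonexp} and in \S\ref{sec:infeas}.

\subsection{Optimality Conditions and the Dual Gap}

The QP has a unique solution $y^*$. Its constraints are polyhedral, so the set of multipliers
\[
\Lambda^*=\{\lambda \mid Z^T\lambda=Z^T\nabla\phi(y^*),\;\lambda\perp y^*\in\Y\}
\]
is nonempty. We write $\lambda^*$ for any of its elements; $Z^T\lambda^*$ does not depend on the choice. The dual gap is
\[
D(\lambda)=\phi(y^*)-\min_{Ay=b}\big(\phi(y)-\lambda^Ty\big)-\inf_{w\in\Y}\lambda^Tw .
\]
Substituting $y=y^*+Zt$ and minimizing over $t$ gives
\begin{equation}\label{dualgap}
D(\lambda)=h(\lambda)+\half\|Z^T(\lambda-\lambda^*)\|^2_{H^{-1}},\qquad h(\lambda):=\sup_{w\in\Y}\lambda^T(y^*-w)\ge0 .
\end{equation}

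\subsection{Angle and Slack}

Let $\act=\{i\mid y_i^*=\lo_i\text{ or }y_i^*=\up_i\}$ and $E^*=E_{\act}$. Define
\[
s=\min\{\sigma_{\min}(Z^TE_J)\mid \emptyset\ne J\subseteq\act,\;Z^TE_J\text{ has full column rank}\},
\]
with $s=1$ if there is no such $J$. Then $0<s\le1$, and we put $c=\sqrt{1-s^2}$. LICQ states that $Z^TE^*$ has full column rank. In that case $c=\|R^TE^*\|$, which is the cosine of the Friedrichs angle used in \cite{RD}.

Let $\gamma\in(0,\infty]$ be the smallest positive number among $y^*_i-\lo_i$ and $\up_i-y_i^*$, with $\gamma=\infty$ if there is none. In general $i$ ranges over all indices. Under LICQ we let it range only over $i\notin\act$, so that $\gamma$ is the slack used in \cite{RD}. Theorem~\ref{thm:main} remains valid, with the same proof, if $s$ and $\gamma$ are replaced by smaller positive numbers.

The next lemma is a bound of Hoffman type~\cite{Hof}, proved by the classical decomposition into basic solutions.

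\begin{lemma}\label{lem:hoffman}
If $h(\lambda)<\infty$, then $s\,\dist(\lambda,\Lambda^*)\le\|Z^T(\lambda-\lambda^*)\|+2h(\lambda)/\gamma$.
\end{lemma}
\begin{proof}
Let $\mathcal N=\range(E^*)$ if LICQ holds, and $\mathcal N=\{\lambda\mid\lambda\perp y^*\in\Y\}$ otherwise. In both cases $\mathcal N$ is a product of intervals, its elements are supported on $\act$, and $\Lambda^*=\{\lambda\in\mathcal N\mid Z^T\lambda=Z^T\lambda^*\}$. The projection $\lambda'$ of $\lambda$ on $\mathcal N$ sets some components to zero. Each such component contributes at least $\gamma|\lambda_i|$ to
\[
h(\lambda)=\sum_{\lambda_i>0}\lambda_i(y_i^*-\lo_i)+\sum_{\lambda_i<0}|\lambda_i|(\up_i-y^*_i).
\]
Hence $\|\lambda-\lambda'\|\le h(\lambda)/\gamma$.

Put $x=\lambda'-\lambda^*$. Consider the polyhedron of all $x'$ such that $Z^Tx'=Z^Tx$ and each $x'_i$ is a nonnegative multiple of $x_i$. It contains $x$ and contains no line. So $x=\hat x+d$, where $\hat x$ is a convex combination of vertices and $d$ is a recession direction. A nonzero vertex has a support $J\subseteq\act$ for which $Z^TE_J$ has full column rank. Therefore $\|\hat x\|\le\|Z^Tx\|/s$.

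Both $\hat x$ and $d$ conform to the signs of $x$. Thus $\lambda'-\hat x=\lambda^*+d$ lies componentwise between $\lambda^*$ and $\lambda'$, and so belongs to $\mathcal N$. Since $Z^Td=0$, it belongs to $\Lambda^*$. We conclude that
\[
\dist(\lambda,\Lambda^*)\le\|\lambda-\lambda'\|+\big(\|Z^T(\lambda-\lambda^*)\|+\|\lambda-\lambda'\|\big)/s ,
\]
and the claim follows from $s\le1$.
\end{proof}

\section{ADMM \& DR Formulation}\label{sec:admm}

The iteration is that of \cite{RD}:
\begin{equation}\label{admm}
\begin{aligned}
y^{k+1}&=\arg\min_{Ay=b}\;\phi(y)+\half\|y-w^k-\lambda^k\|^2,\\
w^{k+1}&=\mathbb P_\Y(y^{k+1}-\lambda^k),\\
\lambda^{k+1}&=\lambda^k+w^{k+1}-y^{k+1}.
\end{aligned}
\end{equation}
One iteration from any point produces $\lambda\perp w\in\Y$, so we number the iterates to have $\lambda^0\perp w^0\in\Y$. The Douglas--Rachford (DR) iterate and the residual are
\[
v^k=w^k-\lambda^k,\qquad r^k=v^k-v^{k+1}=w^k-y^{k+1}.
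\]
Note that $v^k$ determines $w^k=\mathbb P_\Y(v^k)$ and $\lambda^k$. A sequence is generated by \eqref{admm} if and only if it obeys the multiplier update and, for all $k\ge0$,
\begin{equation}\label{opt}
\lambda^k\perp w^k\in\Y,\qquad Ay^{k+1}=b,\qquad Z^T\nabla\phi(y^{k+1})=Z^T(\lambda^k+r^k).
\end{equation}
Thus $\|r^k\|$ bounds both the infeasibility and the stationarity error of $(y^{k+1},w^k,\lambda^k)$. The fixed points of the DR iteration form the set $V^*=y^*-\Lambda^*$, and we write $\Delta_k=\dist(v^k,V^*)$. For $v^*=y^*-\lambda^*$, \eqref{opt} gives
\begin{equation}\label{dr}
v^{k+1}-v^*=M(w^k-y^*)-(I-M)(\lambda^k-\lambda^*).
\end{equation}

We need the following standard form of firm nonexpansiveness.

\begin{lemma}\label{lem:nonexp}
Take two sequences generated by \eqref{admm}. Let $\delta v,\delta v^+,\delta w,\delta\lambda,\delta y,\delta r$ be the differences between their values of $v^k,v^{k+1},w^k,\lambda^k,y^{k+1},r^k$. Then
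\[
\|\delta w\|^2+\|\delta\lambda\|^2\le\|\delta v\|^2,\qquad
\|\delta v^+\|^2+\|\delta r\|^2+\tfrac{2\mu}{\beta}\|\delta y\|^2\le\|\delta v\|^2 .
\]
\end{lemma}
\begin{proof}
By \eqref{opt}, $\delta\lambda^T\delta w\le0$, which proves the first inequality. Also by \eqref{opt}, $\delta y^T(\delta\lambda+\delta r)=\|\delta y\|^2_{Q/\beta}\ge(\mu/\beta)\|\delta y\|^2$. Since $\delta v^+=\delta y-\delta\lambda$ and $\delta w=\delta y+\delta r$,
\[
(\delta v^+)^T\delta r=\delta y^T(\delta\lambda+\delta r)-\delta\lambda^T\delta w\ge(\mu/\beta)\|\delta y\|^2 .
\]
Now expand $\|\delta v\|^2=\|\delta v^++\delta r\|^2$.
\end{proof}

Comparing a sequence with the constant sequences, and with its own shift, we get
\begin{gather}
\Delta_{k+1}\le\Delta_k,\qquad\|r^k\|\le\Delta_k,\qquad\dist(\lambda^k,\Lambda^*)\le\Delta_k,\label{fejer}\\
\|r^{k+1}\|^2+\tfrac{2\mu}{\beta}\|y^{k+2}-y^{k+1}\|^2\le\|r^k\|^2.\label{resmono}
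\end{gather}

\section{Feasible QPs: One-Step Convergence Analysis}\label{sec:one}

Define the Lagrangian gap $G_k$ and the merit function $\Phi_k$ by
\[
G_k=\phi(y^*)-\phi(y^{k+1})-(\lambda^k)^Tr^k,\qquad \Phi_k=G_k+\Big(1+\frac\beta\mu\Big)\|r^k\|^2 .
\]
By \eqref{opt}, the quadratic $\phi(y)-(\lambda^k)^Ty$ has reduced gradient $Z^Tr^k$ at $y^{k+1}$. Its value there exceeds its minimum over $Ay=b$ by $\half\|Z^Tr^k\|^2_{H^{-1}}$. Moreover, $w^k$ minimizes $(\lambda^k)^Tw$ over $\Y$. Hence
\begin{equation}\label{GD}
G_k=D(\lambda^k)-\half\|Z^Tr^k\|^2_{H^{-1}},\qquad \Phi_k\ge D(\lambda^k)+\|r^k\|^2 .
\end{equation}
So $\Phi_k$ controls both the dual gap and the residual.

Merit functions based on function values have been used for DR under restrictions on the step size \cite{PSB,DavYin}. The residual term in $\Phi_k$ lets us treat every $\beta$. Adding a squared residual to a saddle function is a discrete counterpart of the mixed potential of Brayton and Moser~\cite{BraMos}. We show in \S\ref{sec:descent} that $\Phi_k$ decreases, bound it by the residual in \S\ref{sec:upper}, and draw a first consequence in \S\ref{sec:free}.

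\subsection{Descent of the Merit Function}\label{sec:descent}

\begin{lemma}\label{lem:descent}
For every $\beta>0$ and $k\ge0$, $\;\Phi_k-\Phi_{k+1}\ge\half\|r^k\|^2$.
\end{lemma}
\begin{proof}
Let $p=y^{k+2}-y^{k+1}$. Then
\[
Ap=0,\qquad w^{k+1}-w^k=p+r^{k+1}-r^k,\qquad\lambda^{k+1}-\lambda^k=p+r^{k+1}.
\]
Convexity and \eqref{opt} give $\phi(y^{k+2})-\phi(y^{k+1})\ge(\lambda^k+r^k)^Tp$. Therefore
\begin{align*}
G_k-G_{k+1}&\ge(\lambda^k+r^k)^Tp+(\lambda^{k+1})^Tr^{k+1}-(\lambda^k)^Tr^k\\
&=(\lambda^k)^T(w^{k+1}-w^k)+p^T(r^k+r^{k+1})+\|r^{k+1}\|^2\\
&\ge\|r^{k+1}\|^2-2\|p\|\|r^k\|,
\end{align*}
where the last step uses $\lambda^k\perp w^k\in\Y$ and $\|r^{k+1}\|\le\|r^k\|$. By \eqref{resmono},
\[
(1+\beta/\mu)\big(\|r^k\|^2-\|r^{k+1}\|^2\big)\ge\|r^k\|^2-\|r^{k+1}\|^2+2\|p\|^2 .
\]
Adding the two estimates yields $\Phi_k-\Phi_{k+1}\ge\half\|r^k\|^2+2\big(\|p\|-\half\|r^k\|\big)^2$.
\end{proof}

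\subsection{Bounding the Merit Function by the Residual}\label{sec:upper}

The two quantities that govern convergence are
\begin{equation}\label{tau}
\tau=4+\frac{4\beta}{\mu}+\frac{2L}{\beta s^2},\qquad\nu_k=\frac{\Delta_k}{s\gamma}.
\end{equation}

\begin{lemma}\label{lem:upper}
For every $k\ge0$,
\begin{equation}\label{up1}
\Phi_k\le\Delta_k\|r^k\|+(1+\beta/\mu)\|r^k\|^2 .
\end{equation}
If $\Phi_k>0$, then also
\begin{equation}\label{up2}
2\Phi_k\le\Big(\tau+\min\Big\{\frac{8\Phi_k}{s^2\gamma^2},\frac{2\Delta_k^2}{\Phi_k}\Big\}\Big)\|r^k\|^2\le(\tau+4\nu_k)\|r^k\|^2 .
\end{equation}
\end{lemma}
\begin{proof}
We drop the index $k$ and write $y=y^{k+1}$, $h=h(\lambda)$ and $D=D(\lambda)$. Note that $h=\lambda^T(y^*-w)$ is finite. Let $\lambda^*$ be the point of $\Lambda^*$ closest to $\lambda$. Expanding $\phi$ at $y^*$,
\[
\phi(y^*)-\phi(y)+\half\|y-y^*\|^2_{Q/\beta}=(\lambda^*)^T(y^*-w)+(\lambda^*)^Tr\le(\lambda^*)^Tr .
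\]
Subtracting $\lambda^Tr$ gives
\begin{equation}\label{key}
G+\half\|y-y^*\|^2_{Q/\beta}\le\dist(\lambda,\Lambda^*)\|r\|.
\end{equation}
With \eqref{fejer} this proves \eqref{up1}. Inserting $\Delta\|r\|\le\Phi/2+\Delta^2\|r\|^2/(2\Phi)$ in \eqref{up1}, we get
\[
2\Phi\le(4+4\beta/\mu+2\Delta^2/\Phi)\|r\|^2 .
\]
This is the bound with the second entry of the minimum.

For the first entry, put $\xi=H^{-1/2}Z^T(\lambda-\lambda^*)$ and $x=H^{-1/2}Z^Tr$. By \eqref{opt}, $HZ^T(y-y^*)=Z^T(\lambda-\lambda^*+r)$, so $\|y-y^*\|^2_{Q/\beta}=\|\xi+x\|^2$. By \eqref{dualgap} and \eqref{GD}, the left side of \eqref{key} is then $h+\|\xi\|^2+\xi^Tx$. We bound the right side by Lemma~\ref{lem:hoffman}, and use $\|x\|\le\sqrt{\beta/\mu}\,\|r\|$ and $\|Z^T(\lambda-\lambda^*)\|\le\sqrt{L/\beta}\,\|\xi\|$. The result is
\[
(1-t)h\le\Gamma\|\xi\|-\|\xi\|^2,\quad\text{where }\;t=\frac{2\|r\|}{s\gamma},\quad\Gamma=\Big(\sqrt{\frac\beta\mu}+\sqrt{\frac{L}{\beta s^2}}\Big)\|r\|.
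\]
Multiply by $1+t$ and add $\half(1-t^2)\|\xi\|^2$ to both sides:
\[
(1-t^2)D\le(1+t)\Gamma\|\xi\|-\half(1+t)^2\|\xi\|^2\le\half\Gamma^2 .
\]
Since $G\le D\le\Phi$ by \eqref{GD}, we obtain $G\le\half\Gamma^2+t^2\Phi$. Hence
\[
2\Phi\le\Gamma^2+2t^2\Phi+2\Big(1+\frac\beta\mu\Big)\|r\|^2\le\Big(2+\frac{4\beta}\mu+\frac{2L}{\beta s^2}+\frac{8\Phi}{s^2\gamma^2}\Big)\|r\|^2 .
\]
Finally, the minimum in \eqref{up2} is at most the geometric mean of its entries, which is $4\nu_k$.
\end{proof}

\subsection{Rates that do not Involve the Angle or the Slack}\label{sec:free}

\begin{theorem}\label{thm:free}
Suppose Assumptions~\ref{ass:main} and~\ref{ass:feas} hold, and let $\beta>0$.
\begin{enumerate}[(i)]
\item If $\Delta_k\le K\|r^k\|$, then $\Phi_{k+1}\le\big(1-\frac{1}{2(K+1+\beta/\mu)}\big)\Phi_k$.
\item For all $k\ge1$, $\|r^k\|\le4B/k$, where $B=\Delta_0+(1+\beta/\mu)\|r^0\|$.
\end{enumerate}
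\end{theorem}
\begin{proof}
Part (i) follows from Lemma~\ref{lem:descent} and \eqref{up1}. For (ii), assume $r^k\ne0$. By \eqref{up1}, $\Phi_j\le B\|r^j\|$, so $\Phi_{j+1}\le\Phi_j-\Phi_j^2/(2B^2)$. For $j<k$ this gives $1/\Phi_{j+1}\ge1/\Phi_j+1/(2B^2)$. Taking $j=\lceil k/2\rceil$, we get $\Phi_j\le2B^2/j$. Lemma~\ref{lem:descent} and \eqref{resmono} now give $(k-j+1)\|r^k\|^2\le2\Phi_j\le4B^2/j$, and $j(k-j+1)\ge k^2/4$.
\end{proof}

\section{Q-Linear Convergence}\label{sec:qlin}

\S\ref{sec:main} proves the main theorem, \S\ref{sec:beta} selects the step size, and \S\ref{sec:lit} compares the results with earlier ones.

\subsection{Global Rate and Iteration Count}\label{sec:main}

\begin{theorem}\label{thm:main}
Suppose Assumptions~\ref{ass:main} and~\ref{ass:feas} hold, and let $\tau,\nu_k$ be as in \eqref{tau}. For every $\beta>0$, every $v^0$ and every $k\ge0$:
\begin{enumerate}[(i)]
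\item $\Phi_{k+1}\le\big(1-\frac1{\tau+4\nu_k}\big)\Phi_k$, and $\nu_k\le\nu_0$.
\item $\Phi_k\le\exp\big(-\frac{k-8\nu_0}{\tau}\big)\Phi_0$.
\item $\|r^k\|^2\le\exp\big(1-\frac{k-12\nu_0}{\tau}\big)\|r^0\|^2$.
\item $v^k$ converges to some $v^\infty\in V^*$, and $\|v^k-v^\infty\|\le2(\tau+4\nu_k)\|r^k\|$.
\end{enumerate}
In particular, for $0<\epsilon<1$,
\begin{align}
\|r^k\|\le\epsilon\|r^0\|\quad&\text{for all }\;k\ge12\nu_0+\tau\big(1+2\ln(1/\epsilon)\big),\label{count}\\
\|v^k-v^\infty\|\le\epsilon\Delta_0\quad&\text{for all }\;k\ge20\nu_0+\tau\big(1+2\ln(2\tau/\epsilon)\big).\label{countdist}
\end{align}
\end{theorem}
\begin{proof}
By \eqref{GD} and \eqref{up1}, $\Phi_k=0$ if and only if $r^k=0$, and the sequence $v^k$ is then constant from $k$ on. Part (i) follows from Lemma~\ref{lem:descent}, \eqref{up2} and \eqref{fejer}.

For (ii), assume $\Phi_k>0$ and consider the nonincreasing function
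\[
\psi(t)=\frac\tau t+\min\Big\{\frac8{s^2\gamma^2},\frac{2\Delta_0^2}{t^2}\Big\},\qquad t>0.
\]
For $j<k$, \eqref{up2} and Lemma~\ref{lem:descent} give
\[
1\le\psi(\Phi_j)\,\half\|r^j\|^2\le\psi(\Phi_j)(\Phi_j-\Phi_{j+1})\le\int_{\Phi_{j+1}}^{\Phi_j}\psi(t)\,dt .
\]
The minimum in $\psi$ has integral $8\nu_0$ over $(0,\infty)$. Indeed, it vanishes if $\gamma=\infty$. Otherwise its entries agree at $t=s\gamma\Delta_0/2$, and each side of this point contributes $4\nu_0$. Summing over $j<k$ gives $k\le\tau\ln(\Phi_0/\Phi_k)+8\nu_0$, which is (ii).

For (iii), let $j=\lfloor\tau+4\nu_0\rfloor$. If $k<j$, the exponent is nonnegative and the claim follows from \eqref{resmono}. If $k\ge j$, then \eqref{resmono}, Lemma~\ref{lem:descent}, part (ii) and \eqref{up2} give
\[
(j+1)\|r^k\|^2\le\sum_{i=k-j}^k\|r^i\|^2\le2\Phi_{k-j}\le(\tau+4\nu_0)\|r^0\|^2\exp\Big(-\frac{k-j-8\nu_0}\tau\Big).
\]
It remains to use $j\le\tau+4\nu_0\le j+1$.

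For (iv) we use the finite length argument familiar from the \L{}ojasiewicz inequality~\cite{AttBol}. Let $\sigma=\tau+4\nu_k$. For $i\ge k$ with $\Phi_i>0$ we have $2\Phi_i\le\sigma\|r^i\|^2$, and so
\[
\sqrt{\Phi_i}-\sqrt{\Phi_{i+1}}\ge\frac{\|r^i\|^2}{4\sqrt{\Phi_i}}\ge\frac{\|r^i\|}{\sqrt{8\sigma}} .
\]
Thus $\sum_{i\ge k}\|r^i\|\le\sqrt{8\sigma\Phi_k}\le2\sigma\|r^k\|$. This proves convergence and the bound. Passing to the limit in \eqref{opt} shows that $v^\infty\in V^*$.

The count \eqref{count} restates (iii). The count \eqref{countdist} follows from (iii), (iv), $\|r^0\|\le\Delta_0$ and $\ln(\tau+4\nu_0)\le\ln\tau+4\nu_0/\tau$.
\end{proof}

By Lemma~\ref{lem:nonexp}, $\|v^k-v^\infty\|$ bounds the errors in $w^k$ and $\lambda^k$. Once it is below $\gamma$, no component $i\notin\act$ of $w^k$ is at a bound. Since $\ln(\Delta_0/\gamma)\le\ln\tau+\nu_0/\tau$, \eqref{countdist} shows that the inactive components are identified within $O(\nu_0+\tau\ln\tau)$ iterations.

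\subsection{Optimal Choice of $\beta$}\label{sec:beta}

The quantity $\tau$ is smallest at
\begin{equation}\label{betaopt}
\beta^\circ=\frac1s\sqrt{\frac{\mu L}2},\qquad\text{where}\quad\tau=4+\frac{4\sqrt{2\kappa}}{s}.
\end{equation}
Theorem~\ref{thm:lower} below shows that this choice optimizes the worst-case linear rate up to an absolute constant. It also shows that for $2s\le\sqrt\kappa$ the choice $\beta=\sqrt{\mu L}$ can require $\frac{\sqrt\kappa}{2s^2}\ln\frac1\epsilon$ iterations. The value of $s$ depends on the active set and must be estimated in practice. An error by a factor $t\ge1$ increases $\tau$ by at most the factor $t$.

For nondegenerate QPs the local phase can be described exactly. Put
\[
\theta_\mu=\frac\beta{\beta+\mu},\qquad\theta_L=\frac\beta{\beta+L},\qquad\pi_\theta(z)=(z-1)(z-\theta c^2)+\theta s^2z .
\]
Let $z_+$ be the largest real root of $\pi_{\theta_L}$, with $z_+=0$ if there is none.

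\begin{theorem}\label{thm:exact}
Suppose Assumptions~\ref{ass:main} and~\ref{ass:feas} and LICQ hold, and that $\lambda_i^*\ne0$ for all $i\in\act$. Then
\[
\limsup_{k\to\infty}\Delta_k^{1/k}\le\rho(\beta):=\max\big\{\theta_\mu,\;c\sqrt{\theta_\mu},\;z_+\big\}.
\]
For all $\mu,L,s,\beta$, equality holds for some QP and starting point. If $\kappa s^2\ge c^2$, then $\rho$ is minimized at
\[
\beta=\frac{\sqrt{\mu(L-c^2\mu)}}{s},\qquad\text{where}\quad\rho=\Big(1+\frac s{\sqrt{\kappa-c^2}}\Big)^{-1}.
\]
\end{theorem}
\begin{proof}
Let $\Pi=E^*(E^*)^T$. Near the unique fixed point $v^*$ we have $\mathbb P_\Y(v)=y^*+(I-\Pi)(v-v^*)$. By \eqref{dr}, for large $k$ the error $v^k-v^*$ is multiplied at each step by
\begin{equation}\label{T}
T=M(I-\Pi)+(I-M)\Pi .
\end{equation}
Let $z$ be an eigenvalue of $T$ with $t:=|z|>\max\{\theta_\mu,c\sqrt{\theta_\mu}\}$. We show that $\pi_{\theta_L}(t)\le0$, which implies $t\le z_+$.

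The matrix $M$ vanishes on $\range(R)$, and its other eigenvalues lie in $[\theta_L,\theta_\mu]$. Split an eigenvector $x$ of $T$ into $x_1=(I-\Pi)x$ and $x_2=\Pi x$. Then $(zI-M)x_1=-((z-1)I+M)x_2$. As $zI-M$ is invertible, $x_2\ne0$, and we take $\|x_2\|=1$. Let $a_j$ be the squared norm of the component of $x_2$ in the eigenspace of $M$ for the eigenvalue $\theta_j$, where $\theta_0=0$. Orthogonality of $x_1$ and $x_2$, and $\|R^TE^*\|=c$, give
\begin{equation}\label{secular}
\sum_ja_j\frac{z-1+\theta_j}{z-\theta_j}=0,\qquad\sum_ja_j=1,\qquad a_0\le c^2 .
\end{equation}

Suppose $z$ is real. The fractions in \eqref{secular} are all positive if $z<0$, and all negative if $\theta_\mu<z\le\half$. So $z=t>\half$, and the fractions increase with $\theta_j$. Therefore
\[
0\ge c^2\,\frac{t-1}t+s^2\,\frac{t-1+\theta_L}{t-\theta_L}=\frac{\pi_{\theta_L}(t)}{t(t-\theta_L)} .
\]

Suppose $z$ is not real. Let $\vartheta$ be a random variable that equals $\theta_j$ with probability $p_j$ proportional to $a_j/|z-\theta_j|^2$. Then \eqref{secular} reads $\mathbb E[(z-1+\vartheta)(\bar z-\vartheta)]=0$. Its imaginary and real parts show that $\vartheta$ has mean $\half$ and variance $V=|z-\half|^2>0$. In particular $t>\theta_\mu\ge\half$. Also $\mathbb E|z-\vartheta|^2=2V$, so $p_0t^2/(2V)=a_0\le c^2$. With $\theta'=\min\{\theta_L,\half\}$,
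\[
(\half-\theta')(\theta_\mu-\half)-V=\mathbb E[(\vartheta-\theta')(\theta_\mu-\vartheta)]\ge-p_0\theta'\theta_\mu ,
\]
and hence
\[
V\big(1-2c^2\theta'\theta_\mu/t^2\big)\le(\half-\theta')(\theta_\mu-\half).
\]
The left side is positive because $t^2>c^2\theta_\mu$. So $\theta'=\theta_L<\half$. Using $V\ge(t-\half)^2$ and $\theta_\mu<t$, we get $(t-\half)(1-2c^2\theta_L/t)\le\half-\theta_L$. After multiplication by $t$ this is $\pi_{\theta_L}(t)\le0$. The upper bound is proved, and \S\ref{sec:example} gives a QP that attains it.

For the last claim, substitution shows that $\pi_{\theta_L}(\theta_\mu)=0$ exactly when $s^2\beta^2=\mu(L-c^2\mu)$. At this $\beta$, the condition $\kappa s^2\ge c^2$ means $\theta_\mu\ge c^2$. The other root is $c^2\theta_L/\theta_\mu\le\theta_\mu$, so $\rho=\theta_\mu=z_+$. Increasing $\beta$ increases $\theta_\mu$. Decreasing $\beta$ increases $z_+$, because $\partial\pi_\theta(z)/\partial\theta=c^2(1-z)+s^2z>0$ for $0<z<1$.
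\end{proof}

For $c=0$ this recovers the step size $\sqrt{\mu L}$ of \cite{Gha,RD}.

\subsection{Relation to Recent Literature}\label{sec:lit}

\subsubsection*{Raghunathan and Di Cairano~\cite{RD}}
Theorem~3 of \cite{RD} assumes LICQ and gives $\Delta_{k+1}\le\delta^G\Delta_k$. The factor $\delta^G$ is the larger of the values of two small maximization problems. For $\Delta_0\ge\gamma$, evaluating them at the feasible points $\zeta_u=\zeta_v=s$ and $\zeta_u=\zeta_v=\gamma/\Delta_0$, in the notation of \cite{RD}, gives
\[
\frac1{1-(\delta^G)^2}\ge\frac12\Big(1+\max\Big\{\frac\beta\mu,\frac L\beta\Big\}\Big)\max\Big\{\frac1{s^2},\frac{\Delta_0^2}{\gamma^2}\Big\}.
\]
Our corresponding constant $\tau+4\nu_0$ is at most $16$ times the right side, and it can be smaller by an arbitrarily large factor. With the step size that each analysis recommends, the iteration counts have the orders
\[
\sqrt\kappa\,\max\Big\{\frac1{s^2},\frac{\Delta_0^2}{\gamma^2}\Big\}\ln\frac1\epsilon\quad\text{at best in \cite{RD}},\qquad
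\frac{\Delta_0}{s\gamma}+\frac{\sqrt\kappa}s\ln\frac1\epsilon\quad\text{here}.
\]
Our Q-linear statement concerns $\Phi_k$ rather than $\Delta_k$. When accuracy is measured by distance, $\ln(1/\epsilon)$ becomes $\ln(\tau/\epsilon)$ in our count, as in \eqref{countdist}.

\subsubsection*{Van Treek et al.~\cite{vT} and D\'iaz et al.~\cite{Diaz}}
For a firmly nonexpansive operator with error bound constant $K$, \cite{vT} places the contraction factor between $1-1/K$ and $\sqrt{1-K^{-2}}$. The rates in \cite{vT} that do not depend on the constraints concern another splitting, which projects on the whole feasible set. In \cite{Diaz} the identification time is quadratic in the initial distance, and the local count is quadratic in a subregularity constant.

Both papers cover wider classes of problems than ours. On the QP of \S\ref{sec:example}, however, $K\ge\tau/22$ even locally, so a count quadratic in $K$ has order at least $\tau^2\ln(1/\epsilon)$, whereas the true order is $\tau\ln(1/\epsilon)$. Curvature is necessary for this improvement: for two lines at angle $\alpha$, DR has $K=1/\sin\alpha$ and rate $\cos\alpha$~\cite{Bau}.

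\subsubsection*{Davis and Yin~\cite{DavYin} and restarted methods~\cite{LuYan,LPY,Bai}}
Davis and Yin prove an $o(1/k)$ rate for the DR residual when one function is smooth and the step size is small enough. Applied to the dual of \eqref{qp}, this requires $\beta=O(\mu)$, which excludes \eqref{betaopt} when $\sqrt\kappa/s$ is large. Halpern iteration has an $O(1/k)$ residual, and restarts turn this into a count linear in $K$. Theorem~\ref{thm:free} gives both properties for unmodified ADMM and every $\beta$, at the price of the term $\beta/\mu$.

\subsubsection*{Demanet and Zhang~\cite{DemZha} and Teixeira et al.~\cite{Tei}}
Step sizes that depend on an angle or a spectral gap were derived in these papers, for regularized basis pursuit and for distributed QPs. Both compute the eigenvalues of a linear iteration whose Hessian is, after scaling, a multiple of the identity. They are the closest precedents for Theorem~\ref{thm:exact}, which allows an arbitrary reduced Hessian.

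\section{Infeasible QPs}\label{sec:infeas}

Suppose now that \eqref{qp} is infeasible. The limiting behavior of ADMM is described in \cite{RD}, and more generally in \cite{Ban,BauMou}. For linear programs, linear rates are known for the primal-dual hybrid gradient method under nondegeneracy~\cite{App} or with restarts~\cite{LuYan}. As in \cite{App}, we pass to an auxiliary feasible problem. That problem always violates LICQ, so it is essential that Theorem~\ref{thm:main} does not assume it.

\subsection{The Shifted QP}

Let $(y^\circ,w^\circ)$ minimize $\|y-w\|$ subject to $Ay=b$ and $w\in\Y$, and put $\lambda^\circ=w^\circ-y^\circ\ne0$. The optimality conditions are $Z^T\lambda^\circ=0$ and $\lambda^\circ\perp w^\circ\in\Y$. They imply $(\lambda^\circ)^T(w-y)\ge\|\lambda^\circ\|^2$ for all such $y,w$, so $\lambda^\circ$ certifies infeasibility. The face
\[
\mathcal F=\{w\in\Y\mid(\lambda^\circ)^T(w-w^\circ)=0\}
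\]
is the box obtained by fixing $w_i=\lo_i$ where $\lambda_i^\circ>0$ and $w_i=\up_i$ where $\lambda^\circ_i<0$. Consider
\begin{equation}\label{shift}
\min_w\;f(w-\lambda^\circ)\quad\text{s.t.}\quad A(w-\lambda^\circ)=b,\;\;w\in\mathcal F .
\end{equation}
This QP is feasible and has the same $\mu,L$ as \eqref{qp}. Let $\bar w$ be its solution, $\bar y=\bar w-\lambda^\circ$, and let $s,\gamma,\tau$ be its constants. The equality constraints force $w-w^\circ\in\range(Z)$, so replacing $\mathcal F$ by $\Y$ does not change the feasible set. Hence there is a multiplier $\bar\lambda$ with $Z^T\bar\lambda=Z^T\nabla\phi(\bar y)$ and $\bar\lambda\perp\bar w\in\Y$. Put
\[
\bar\Delta=\|v^0-\bar w+\bar\lambda\|,\qquad\bar\nu=\frac{\bar\Delta}{s\gamma},\qquad k_0=\Big\lceil\frac{\bar\Delta}{\min\{|\lambda_i^\circ|:\lambda_i^\circ\ne0\}}\Big\rceil .
\]

\subsection{Linear Convergence to the Certificate}

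\begin{theorem}\label{thm:infeas}
Suppose Assumption~\ref{ass:main} holds and \eqref{qp} is infeasible. There is a vector $\lambda^\infty$ such that, for all $k\ge k_0$,
\begin{gather*}
\|r^k-\lambda^\circ\|^2\le\bar\Delta^2\exp\Big(1-\frac{k-k_0-12\bar\nu}\tau\Big),\\
\|(w^k-\bar w,\;\lambda^k-k\lambda^\circ-\lambda^\infty)\|\le2(\tau+4\bar\nu)\|r^k-\lambda^\circ\| .
\end{gather*}
\end{theorem}
\begin{proof}
The sequence $(\bar y,\bar w,\bar\lambda+k\lambda^\circ)$, which is the limit sequence considered in \cite{RD}, satisfies \eqref{opt} and the multiplier update. Lemma~\ref{lem:nonexp} therefore gives
\begin{equation}\label{ray}
\|v^k-(\bar w-\bar\lambda-k\lambda^\circ)\|\le\bar\Delta\quad\text{for all }k.
\end{equation}
Let $k\ge k_0$. If $\lambda^\circ_i>0$ and $\lo_i<\up_i$, then $\bar w_i=\lo_i$ and $\bar\lambda_i\ge0$. So \eqref{ray} gives $v_i^k\le\lo_i$, and $w_i^k=\lo_i$. The case $\lambda_i^\circ<0$ is symmetric. Thus $w^k\in\mathcal F$.

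Now consider $(y^{k+1}+\lambda^\circ,\,w^k,\,\lambda^k-k\lambda^\circ)$ for $k\ge k_0$. We have $Z^T\lambda^\circ=0$, and $(\lambda^\circ)^Tw$ is constant on $\mathcal F$. Hence this sequence satisfies \eqref{opt} and the multiplier update for \eqref{shift}. Its residual is $r^k-\lambda^\circ$. By \eqref{ray}, its DR iterate at $k_0$ is within $\bar\Delta$ of the fixed point $\bar w-\bar\lambda$. The claims follow from Theorem~\ref{thm:main}(iii) and (iv), \eqref{fejer} and Lemma~\ref{lem:nonexp}.
\end{proof}

\section{Tightness of the Worst-Case Rates}\label{sec:tight}

\S\ref{sec:example} shows that every term of \eqref{count} is needed for ADMM. \S\ref{sec:oracle} gives a lower bound for all methods that use the same subproblems.

\subsection{A QP in Three Variables}\label{sec:example}

Given $0<\mu\le L$, $0<s\le1$ and $0<\gamma<\infty$, consider
\begin{equation}\label{ex}
\min\;y_1+\tfrac L2\big(y_1^2+(y_2-\gamma)^2\big)+\tfrac\mu2y_3^2\quad\text{s.t.}\quad cy_1+sy_2=s\gamma,\;\;y_1,y_2\ge0 .
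\end{equation}
Here $y^*=(0,\gamma,0)$, $\lambda^*=e_1/\beta$ and $R=(c,s,0)$, and $Z$ has columns $(s,-c,0)$ and $e_3$. LICQ and strict complementarity hold, and $\mu,L,s,\gamma$ have their earlier meanings. The matrix \eqref{T} is
\begin{equation}\label{Tex}
T=\begin{bmatrix}1-\theta_Ls^2&-\theta_Lsc&0\\ \theta_Lsc&\theta_Lc^2&0\\0&0&\theta_\mu\end{bmatrix},
\end{equation}
and its leading block has characteristic polynomial $\pi_{\theta_L}$.

To attain the rate in Theorem~\ref{thm:exact}, append an independent copy of $(y_1,y_2)$ with $\mu$ in place of $L$. The new block has determinant $c^2\theta_\mu$, so the spectral radius is now at least $\rho(\beta)$. A starting point close to $v^*$, with error in a dominant real invariant subspace, gives equality.

\begin{theorem}\label{thm:lower}
Let $\beta,\Delta>0$ and $0<\epsilon<1$. For \eqref{ex} there is a starting point with $\Delta_0\le\Delta$ for which $\|r^k\|\le\epsilon\|r^0\|$ implies
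\[
k\ge\max\Big\{\frac\Delta{s\gamma}-\tau,\;\frac\tau{22}\ln\frac1\epsilon\Big\}.
\]
For $\epsilon\le\half$ this matches \eqref{count} up to an absolute constant.
\end{theorem}
\begin{proof}
It suffices to find a starting point for each entry of the maximum. We use the inequality $\beta/\mu+L/(\beta s^2)\ge2/s\ge2$.

For the first entry we may assume that $j=\lfloor\Delta/(s\gamma)-\tau\rfloor\ge0$. If
\[
w^k=0,\qquad\lambda^k=\Big(\frac1\beta+\frac{Lc\gamma}{\beta s}\Big)e_1+tR,\qquad t\ge0,
\]
then \eqref{opt} holds with $y^{k+1}=s\gamma R$. So $r^k=-s\gamma R$, and if $t\ge s\gamma$ the next iterate has the same form with $t-s\gamma$ in place of $t$. Starting from $t=js\gamma$ gives $r^0=\dots=r^j$, so at least $j+1$ iterations are needed. Moreover,
\[
\Delta_0\le s\gamma\Big(\frac1s+\frac L{\beta s^2}+j\Big)\le s\gamma(\tau+j)\le\Delta .
\]

For the second entry, let $v^0-v^*$ be a small eigenvector of \eqref{Tex} with eigenvalue $z\in(0,1)$. Then $\|r^k\|=z^k\|r^0\|$, so we need an eigenvalue with $1/\ln(1/z)\ge\tau/22$. Note that $\tau\le6\beta/\mu+4L/(\beta s^2)$. The eigenvalue $\theta_\mu$ has $1/\ln(1/\theta_\mu)\ge\beta/\mu$. If $2\beta s>L$, then $L/(\beta s^2)<4\beta/\mu$, so $\tau\le22\beta/\mu$ and we are done.

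If $2\beta s\le L$, put $\eta=\beta s^2/L$. Then $4\eta(1+\beta/L)\le4\eta+1\le(1+2\eta)^2$, and so
\[
\pi_{\theta_L}\Big(\frac1{1+2\eta}\Big)=\frac{4\eta^2}{(1+2\eta)^2}-\frac{\eta}{1+\beta/L}\le0<\pi_{\theta_L}(1).
\]
Thus there is also an eigenvalue with $1/\ln(1/z)\ge L/(2\beta s^2)$. The proof is complete because $\tau\le14\max\{\beta/\mu,\,L/(2\beta s^2)\}$.
\end{proof}

The example accounts for an observation in \cite[\S7.3]{RD}. On a QP with $s^2=1/101$ and $\mu=L$, the step size $\sqrt{\mu L}$ was found to need about ten times as many iterations as the best one. The local iteration of that QP is the leading block of \eqref{Tex}. Its spectral radius is $100/101\approx0.990$ at $\beta=\sqrt{\mu L}$, and about $0.932$ at $\beta^\circ$.

\subsection{A Lower Bound for Splitting Methods}\label{sec:oracle}

A \emph{splitting method} keeps a list of vectors, which initially contains only $0$. At each step it chooses $u$ in the span of the list and $\beta>0$, and appends either $\mathbb P_\Y(u)$ or $\arg\min_{Ay=b}f(y)+\frac\beta2\|y-u\|^2$. This covers ADMM started at zero with relaxation, varying step sizes, anchoring, restarts or Anderson extrapolation. The construction below adapts Nesterov's quadratic chain~\cite{Nes} in the manner of Scaman et al.~\cite{Sca}.

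\begin{theorem}\label{thm:oracle}
Let $L\ge2\mu>0$, $0<s_0\le\half$ and $k\ge0$. There is a QP with constants $\mu$, $L$, $s\ge s_0$ and $\gamma=\infty$, satisfying LICQ, with the following property. If a splitting method has used at most $k$ projections, then every $u$ in the span of its list satisfies
\[
\|u-y^*\|^2\ge\half\exp\Big(-(3+4s_0k)\sqrt{6/(\kappa-1)}\Big)\|y^*\|^2 .
\]
\end{theorem}
\begin{proof}
Let $p=\lfloor1/(2s_0)\rfloor\ge1/(4s_0)$, $i_0=\lceil3/2+k/(2p)\rceil$ and $N=2i_0$. Define $\omega\in(0,1)$ by $\omega+1/\omega=2+6/(\kappa-1)$. Since $2\cosh t\ge2+t^2$, we have $\ln(1/\omega)\le\sqrt{6/(\kappa-1)}$.

The variables are $x_{ij},x'_{ij}$ for $1\le i\le N$ and $1\le j\le3p$. The equality constraints are $x_{ij}=x'_{ij}$. The objective is
\[
\mu\sum_{i,j}x_{ij}^2+\frac{L-\mu}2\sum_{j=1}^p\Big[(x_{1j}-1)^2+\sum_{i<N}(x_{i,2p+j}-x_{i+1,j})^2+(1-\omega)x_{N,2p+j}^2\Big].
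\]
Each variable occurs in at most one bracketed square, and the $\sqrt2\,x_{ij}$ are orthonormal coordinates on the null space. So the reduced Hessian has extreme eigenvalues $\mu$ and $L$. The inequalities are $\pm(x'_{ij}-x_{i,j+1})\ge0$ for $j<3p$, with signs chosen below. They involve disjoint pairs of variables. Rotating each pair by $45^\circ$ turns them into bounds, and this rotation does not affect a splitting method.

First impose the inequalities as equations, so that $x_{ij}=x'_{ij}=t_i$. The optimality conditions are
\[
6\mu t_i+(L-\mu)(2t_i-t_{i-1}-t_{i+1})=0,\qquad t_0=1,\quad t_{N+1}=\omega t_N,
\]
and their solution is $t_i=\omega^i$. Orient each inequality so that its multiplier has the correct sign. Then this point is $y^*$, all bounds are active, and $\gamma=\infty$. Up to column signs, $2Z^TE^*$ is block diagonal, and each block is the incidence matrix of a path on $3p$ nodes. Hence LICQ holds and $s=\sin(\pi/(6p))\ge1/(2p)\ge s_0$.

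Give $x_{ij}$ and $x'_{ij}$ the depth $2p(i-1)+j$. The objective and the equalities couple only variables of equal depth, and the linear term involves only depths up to $p$. A projection increases the largest depth in the support by at most one. So $u$ vanishes at depths above $p+k$, and in particular for all $i\ge i_0$. Therefore
\[
\frac{\|u-y^*\|^2}{\|y^*\|^2}\ge\frac{\sum_{i=i_0}^{N}\omega^{2i}}{\sum_{i=1}^N\omega^{2i}}\ge\half\,\omega^{2(i_0-1)}\ge\half\,\omega^{3+4s_0k}.\qedhere
\]
\end{proof}

On this QP, ADMM started at zero has $\nu_0=0$ and $\|r^0\|\le\sqrt{2p}\le5\|y^*\|$, since $\omega\ge1/8$. Using $s_0$ in \eqref{betaopt}, Theorem~\ref{thm:main} gives
\[
\|w^k-y^*\|^2\le100\,\tau^2e^{1-k/\tau}\|y^*\|^2,\qquad\tau=4+4\sqrt{2\kappa}/s_0 .
\]
The coefficients of $k$ in the two exponents agree up to an absolute constant.

\section{Conclusions}\label{sec:concl}

For QPs with a positive definite reduced Hessian, the Lagrangian gap plus a multiple of the squared residual decreases along ADMM for every step size. This gives an iteration count that is tight up to absolute constants and needs no constraint qualification. It also gives a step size of optimal order and a linear rate for infeasible problems. We have not optimized the absolute constants, and we do not know whether the exact rate of Theorem~\ref{thm:exact} persists without strict complementarity.

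\end{document}
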